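\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[round]{natbib}
\usepackage{tikz}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newcommand{\SCHED}{\operatorname{SCHED}}
\newcommand{\WIRE}{\operatorname{WIRE}}
\newcommand{\gT}{\mathsf{T}}
\newcommand{\gU}{\mathsf{U}}
\newcommand{\gC}{\mathsf{C}}
\newcommand{\gV}{\mathsf{V}}
\newcommand{\job}[5]{\filldraw[fill=#4] (#1,#3) rectangle (#2,#3+1);
  \node at ({(#1+#2)/2},#3+0.5) {\small #5};}

\begin{document}

\title{Scheduling with fixed job lengths on a fixed number of machines:\\ a complete classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider non-preemptive scheduling of $n$ jobs with release times and deadlines on $m$ identical machines, where $m$ and the set of job lengths are fixed.
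Polynomial algorithms are known for one job length, and for the lengths $\{1,p\}$ on one machine.
Elffers and de Weerdt proved NP-completeness for two non-unit lengths.
We settle all remaining cases: the lengths $\{1,p\}$ are NP-complete for every $p\ge2$ and every $m\ge2$, in particular the lengths $1$ and $2$ on two machines.
We also determine the optimal running time of every hard case, up to a logarithmic factor in the exponent, assuming the Exponential Time Hypothesis.
Two lengths can be handled in time $2^{O(\sqrt n\log n)}$ but not $2^{o(\sqrt n)}$, whereas any three lengths rule out time $2^{o(n/\log n)}$.
The hardness proofs use an auxiliary problem in which each job length provides one stack of wires.
The algorithm uses the fact that a schedule with two lengths has a planar certificate.
\end{abstract}

\section{Introduction}
This paper is about deciding whether jobs with release times and deadlines can all be completed on time, without preemption, on $m$ identical machines.
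This is the decision version of $Pm|r_i|L_{\max}$, or of $1|r_i|L_{\max}$ when $m=1$.
We fix both the number of machines and the job lengths that may occur.

\begin{definition}[Problem $\SCHED(m,P)$]
Let $m\ge1$ and let $P$ be a finite set of positive integers.
An instance consists of $n$ jobs $([r_i,d_i],p_i)$, each with an integer release time $r_i$, an integer deadline $d_i$ and a length $p_i\in P$.

\textbf{Question:} can every job $i$ be given a machine and a start time $t(i)\in[r_i,d_i-p_i]$ so that the intervals $[t(i),t(i)+p_i)$ of the jobs on each of the $m$ machines are disjoint?
\end{definition}

Rounding all start times down preserves feasibility, so we use integer start times throughout, and the problem is in NP.
Start times can be completed by an assignment to machines exactly when at most $m$ jobs run at any moment.

Two families of cases are known to be polynomial.
The first is $|P|=1$, solved on one machine by \citet{GJST81} and on any number of machines by \citet{Simons83} and \citet{SW89}.
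The second is $m=1$ and $P=\{1,p\}$, solved by \citet{Sgall12} with a linear program.

On the negative side, \citet{EW14} proved that $\SCHED(1,\{p,q\})$ is strongly NP-complete for all $p>q>1$.
Surplus machines can be blocked, so their theorem covers every $m$ and every $P$ that contains two non-unit lengths.
It leaves the sets $P=\{1,p\}$ on $m\ge2$ machines.
For these, \citet{SW89} proved NP-completeness when both $m$ and $p$ are part of the input, and we know of no hardness result in which either one is fixed.
More recently, \citet{DNSKH26} obtained parameterized hardness results for two lengths on one machine, but these use precedence constraints.

The running time needed in the hard cases has also been undetermined.
A standard dynamic program over subsets takes time $2^{O(n)}$.
The reduction of Elffers and de Weerdt has quadratic size, so under the Exponential Time Hypothesis (ETH) it excludes time $2^{o(\sqrt n)}$.
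We know of no better bound on either side for a fixed set of lengths.

Our result answers both questions.
Running times are stated up to factors polynomial in the input size.

\begin{theorem}[Classification]\label{thm:main}
Fix $m\ge1$ and $P$ with $|P|\ge2$, other than $m=1$ with $P=\{1,p\}$.
Then $\SCHED(m,P)$ is strongly NP-complete. Moreover:
\begin{enumerate}
\item[(a)] If $|P|=2$, it can be solved in time $2^{O(\sqrt n\log n)}$, and not in time $2^{o(\sqrt n)}$ unless ETH fails.
\item[(b)] If $|P|\ge3$, it can be solved in time $2^{O(n)}$, and not in time $2^{o(n/\log n)}$ unless ETH fails.
\end{enumerate}
\end{theorem}

Thus, unless $\mathrm{P}=\mathrm{NP}$, the two known polynomial families are the only ones.
The new parts of the theorem are the hardness of $\{1,p\}$ on $m\ge2$ machines, the algorithm in~(a), and the lower bound in~(b).
The algorithm shows in particular that the problem of Elffers and de Weerdt is solvable in subexponential time.
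Our reduction treats all hard cases together and does not use their theorem, although it borrows ideas from their proof, as indicated below.

\section{Overview of the proof}
Let $(m,P)$ be as in Theorem~\ref{thm:main}.
If $|P|=2$, put $\Lambda=P=\{p,q\}$ with $p>q$.
Otherwise let $\Lambda=\{p,q,c\}$ consist of any three lengths $p>q>c$ from $P$.
The case $q=1$ occurs only when $|\Lambda|=2$ and $m\ge2$.

We reduce from 3-SAT through an auxiliary problem $\WIRE(\Lambda)$, in which the lengths serve only as labels.
An instance is a line of gates connected by wires, and wires with the same label may not cross.
Every wire must be directed to one of its ends, and every gate restricts which wires it can receive.
Orientation problems of this kind are familiar from the constraint logic of \citet{HD05}.

\begin{definition}[Gates]\label{def:gates}
A \emph{gate} has a list of \emph{ports}, each with a length in $\Lambda$, and a family of \emph{admissible} sets of ports.
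There are four types.
\begin{center}
\begin{tabular}{lll}
type & port lengths & admissible sets\\\hline
$\gT_\ell$, for $\ell\in\Lambda\setminus\{p\}$ & $p,\ell$ & at most one port\\
$\gU$ & $p,p$ & at most one port\\
$\gC$ (clause) & $p,p,q$ & at most two ports\\
$\gV$ (variable) & $p,p,q$ & the $q$-port alone, or any set of $p$-ports
\end{tabular}
\end{center}
\end{definition}

Every subset of an admissible set is admissible, and the two $p$-ports of a gate are interchangeable.

\begin{definition}[Problem $\WIRE(\Lambda)$]
An instance is a sequence of gates, each marked \emph{opening} or \emph{closing}.
Regard the ports of opening gates as opening brackets and those of closing gates as closing brackets.
For every $\ell\in\Lambda$, the ports of length $\ell$, read from left to right, must form a balanced bracket sequence.
A pair of matching brackets is a \emph{wire} of length $\ell$.

\textbf{Question:} can every wire be directed to one of its two ports so that, in every gate, the set of ports that receive a wire is admissible?
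\end{definition}

The theorem rests on three lemmas, proved in Sections~\ref{sec:cells}, \ref{sec:wire} and~\ref{sec:alg}.

\begin{lemma}\label{lem:cells}
An instance of $\WIRE(\Lambda)$ with $N$ gates can be transformed in polynomial time into an equivalent instance of $\SCHED(m,P)$ with $O(N)$ jobs, in which all release times and deadlines are nonnegative and of size $O(N)$.
\end{lemma}

\begin{lemma}\label{lem:wire}
A 3-CNF formula with $k$ clauses can be transformed in polynomial time into an instance of $\WIRE(\Lambda)$ that has a solution if and only if the formula is satisfiable.
The instance has $O(k^2)$ gates if $|\Lambda|=2$, and $O(k\log k)$ gates if $|\Lambda|=3$.
\end{lemma}

\begin{lemma}\label{lem:alg}
Feasibility of $n$ jobs with at most two distinct lengths on $m$ machines can be decided in time $n^{O(m\sqrt n)}$.
This holds even if the two lengths are part of the input.
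\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:cells} and~\ref{lem:wire} give strong NP-completeness.
By the sparsification lemma \citep{IPZ01}, ETH implies that 3-SAT with $k$ clauses cannot be solved in time $2^{o(k)}$.
Our instances have $n=O(k^2)$ jobs in case~(a) and $n=O(k\log k)$ jobs in case~(b), which gives both lower bounds.

The upper bound in~(a) is Lemma~\ref{lem:alg}.
For~(b), let $f(A)$ be the earliest time at which one machine can feasibly complete the job set $A$, with $f(\emptyset)=-\infty$, and $f(A)=\infty$ if this is impossible.
Then $f(A)$ is the least value $\max\{f(A\setminus\{j\}),r_j\}+p_j$, over $j\in A$, that does not exceed the corresponding $d_j$.
After computing $f$, a dynamic program over subsets decides in $O(m3^n)$ steps whether the jobs can be partitioned into $m$ sets with $f<\infty$.
\end{proof}

\section{Reduction from $\WIRE(\Lambda)$ to the scheduling problem}\label{sec:cells}
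This section proves Lemma~\ref{lem:cells}.
Each gate becomes a short stretch of time, called a cell, with room for one job per port.
Each wire becomes two jobs, which are meant to run at its two ports.
One of them, the inner job, has a slightly narrower availability interval, and the port where it runs is the port that receives the wire.

Pairs of inner and outer jobs, and our cell for $\gT_\ell$, come from the bins of \citet{EW14}.
So does the use of a single idle unit, which appears in our clause cell for $q\ge2$.
An idle unit cannot be protected from unit jobs, so for $q=1$ we use a different clause cell, with two machines that are available during slightly different intervals.

\subsection{The cells}
A \emph{cell} is a time interval $[0,\lambda)$ with a \emph{capacity} at each moment, a set of \emph{local jobs}, and a \emph{threshold} $\theta$ for each port.
A \emph{filling} schedules the local jobs, together with one \emph{guest} job of length $\ell$ for each port of length $\ell$, inside the cell and within its capacity.
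Guests have no release times or deadlines.
Guests of equal length are assigned to the ports of that length in order of start time, with ties broken arbitrarily.
A port of a closing gate is \emph{served} if its guest starts no later than its threshold.

\begin{definition}[Cells of closing gates]\label{def:cells}
The cells for $\gT_\ell$, $\gV$ and $\gC$ are as follows, with thresholds listed in the port order of Definition~\ref{def:gates}.
\begin{center}
\begin{tabular}{llll}
gate & $\lambda$ & thresholds & local job\\\hline
$\gT_\ell$ & $p+\ell$ & $0,\ 0$ & none\\
$\gV$ & $2p+q$ & $0,\ p,\ 0$ & none\\
$\gC$, if $q\ge2$ & $2p+2q+1$ & $q+1,\ p+2q,\ p+q+1$ & $([1,2q],q)$\\
$\gC$, if $q=1$ & $p+2$ & $0,\ 1,\ 1$ & $([0,p+2],1)$
\end{tabular}
\end{center}
The capacity is $1$, except that the cell for $\gC$ with $q=1$ has capacity $2$ during $[1,p+1)$.
If $|\Lambda|=3$ and $c=1$, the cell for $\gC$ has the additional local job $([0,\lambda],1)$.

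The cell for $\gU$ is obtained from the cell for $\gC$ by replacing the $q$-port, whose threshold is $\theta$, with the local job $([0,\theta+q],q)$.

Every port also has a \emph{limit} $\hat\theta$.
For the first of two $p$-ports, the limit is the threshold of the second.
For any other port, of length $\ell$, the limit is $\lambda-\ell$.
\end{definition}

In all cases $0\le\theta\le\hat\theta\le\lambda-\ell$.
Figure~\ref{fig:clause} shows the two-machine clause cell.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=0.85,yscale=0.55]
\begin{scope}
\job{0}{2}{1}{red!30}{1}\job{2}{3}{1}{blue!25}{3}\job{3}{4}{1}{black}{}
\job{0}{1}{0}{black}{}\job{1}{3}{0}{red!30}{2}\job{3}{4}{0}{white}{}
\foreach \x in {0,...,4} \node at (\x,-0.45) {\scriptsize \x};
\node at (2,-1.4) {\small ports 1 and 2 served};
\end{scope}
\begin{scope}[xshift=5.2cm]
\job{0}{2}{1}{red!30}{1}\job{2}{3}{1}{white}{}\job{3}{4}{1}{black}{}
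\job{0}{1}{0}{black}{}\job{1}{2}{0}{blue!25}{3}\job{2}{4}{0}{red!30}{2}
\foreach \x in {0,...,4} \node at (\x,-0.45) {\scriptsize \x};
\node at (2,-1.4) {\small ports 1 and 3 served};
\end{scope}
\begin{scope}[xshift=10.4cm]
\job{0}{1}{1}{blue!25}{3}\job{1}{3}{1}{red!30}{1}\job{3}{4}{1}{black}{}
\job{0}{1}{0}{black}{}\job{1}{3}{0}{red!30}{2}\job{3}{4}{0}{white}{}
\foreach \x in {0,...,4} \node at (\x,-0.45) {\scriptsize \x};
\node at (2,-1.4) {\small ports 2 and 3 served};
\end{scope}
\end{tikzpicture}
\caption{Three fillings of the clause cell for $p=2$ and $q=1$, with one row per machine.
Guests are numbered by their ports, whose thresholds are $0,1,1$.
The local job is white and blocked time is black.}\label{fig:clause}
\end{figure}

\begin{proposition}\label{prop:served}
In every filling of a cell, the set of served ports is admissible.
Conversely, for every admissible set there is a filling that serves all its ports and in which every guest starts no later than the limit of its port.
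\end{proposition}
\begin{proof}
We describe a filling by the start times of its guests, in port order.
Only the limit of the first of two $p$-ports is a restriction, and every filling listed below respects it.

For $\gT_\ell$, the two guests cannot both start at $0$.
The fillings $(0,p)$ and $(\ell,0)$ serve one port each.

For $\gV$, if the $q$-guest starts at $0$, then the other guests start at $q$ and $p+q$, and neither $p$-port is served.
The filling $(0,p,2p)$ serves both $p$-ports, and $(q,p+q,0)$ serves the $q$-port.

For $\gC$, the following fillings serve the ports $\{1,2\}$, $\{1,3\}$ and $\{2,3\}$, respectively.
\begin{center}
\begin{tabular}{lc|lc}
\multicolumn{2}{c|}{$q\ge2$} & \multicolumn{2}{c}{$q=1$}\\
guests & local job & guests & local job\\\hline
$(q+1,\ p+q+1,\ 2p+q+1)$ & $1$ & $(0,1,p)$ & $p+1$\\
$(q+1,\ p+2q+1,\ p+q+1)$ & $1$ & $(0,2,1)$ & $p$\\
$(2q,\ p+2q,\ 0)$ & $q$ & $(1,1,0)$ & $p+1$
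\end{tabular}
\end{center}
Each filling on the left leaves one idle unit, which takes the additional local job if $c=1$.

Suppose that all three ports of $\gC$ are served, and first let $q\ge2$.
The local job $([1,2q],q)$ starts in $[1,q]$, so no job of length $p$ fits before it.
Since port~1 is served, the local job starts at $1$ and the first guest occupies $[q+1,p+q+1)$.
The $q$-guest does not fit in $[0,1)$, so it starts at its threshold $p+q+1$.
The second $p$-guest then starts at $p+2q+1$ or later, and port~2 is not served.

Now let $q=1$.
The first $p$-guest starts at $0$, where the capacity is $1$, so the second starts at $1$.
As $p\ge2$, these two use all capacity during $[0,2)$, and port~3 is not served.

Finally, the fillings of $\gU$ are exactly the fillings of $\gC$ that serve port~3, so the claims for $\gU$ follow from those for $\gC$.
\end{proof}

The next proposition will force every cell to contain exactly one job per port.
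Vectors indexed by $\Lambda$ are compared lexicographically, starting with the largest length.

\begin{proposition}\label{prop:count}
Suppose that the local jobs of a cell, and $x_\ell$ further jobs of each length $\ell\in\Lambda$, are scheduled in the cell within its capacity.
Let $y_\ell$ be the number of its ports of length $\ell$.
Then $x\le y$ lexicographically.
\end{proposition}
\begin{proof}
Let $F$ be the total capacity of the cell minus the lengths of all its local jobs and ports.
By Definition~\ref{def:cells}, $F=1$ for $\gC$ and $\gU$ when $\min\Lambda\ge2$, and $F=0$ in all other cases.
In particular $F<\min\Lambda$.

Suppose that $x>y$, and let $\ell$ be the largest length with $x_\ell\ne y_\ell$, so that $x_\ell>y_\ell$.
Comparing total length with total capacity shows that $\ell$ is at most $F$ plus the total length of the ports shorter than $\ell$.
As $\ell>F$, such a port exists.
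It is unique, because a gate has at most one port shorter than $p$.
Its length $\ell'$ satisfies $\ell'<\ell\le\ell'+F$, so $F=1$.
Hence the gate is $\gC$, with $\ell'=q\ge2$ and $\ell=p$.
In this cell no job of length $p$ fits before the local job $([1,2q],q)$, and at most $2p+q<3p$ time units remain after it.
So $x_p\le2=y_p$, a contradiction.
\end{proof}

The cell of an opening gate is the time reversal of the cell of the closing gate of the same type.
A start time $s$ of a job of length $\ell$ becomes $\lambda-s-\ell$, and thresholds and limits are mapped in the same way.
The two $p$-ports exchange their positions, so that ports are still listed in time order.
A port of an opening gate is served if its guest starts no \emph{earlier} than its threshold, and $\hat\theta\le\theta$.
Propositions~\ref{prop:served} and~\ref{prop:count} hold for these cells too, with ``no earlier than the limit'' in the former.

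\subsection{The reduction}
\begin{definition}[Reduction]\label{def:reduction}
Given an instance of $\WIRE(\Lambda)$, place the cells of its gates in order on an interval $[0,H)$, with a gap of length $q$ and capacity $0$ between consecutive cells.
Local jobs, thresholds and limits are shifted along with their cells.
The scheduling instance consists of the local jobs and the following jobs.
\begin{itemize}
\item \emph{Blocking jobs} of length $q$, each with only one possible start time.
If $q=1$, put $m-\kappa$ of them on each unit interval of capacity $\kappa$.
If $q\ge2$, put one on each gap and $m-1$ on each interval $[iq,(i+1)q)$ with $0\le iq<H$.
\item Two \emph{wire jobs} of length $\ell$ for each wire of length $\ell$.
If the wire has opening port $\alpha$ and closing port $\beta$, these are
\[
\text{the inner job } \bigl([\theta(\alpha),\theta(\beta)+\ell],\ell\bigr)
\quad\text{and the outer job } \bigl([\hat\theta(\alpha),\hat\theta(\beta)+\ell],\ell\bigr).
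\]
\end{itemize}
\end{definition}

Capacity $2$ occurs only when $q=1$, and then $m\ge2$.
So in all cases the blocking jobs leave exactly the prescribed capacity on $[0,H)$.
Since $m$ and $P$ are fixed, both $H$ and the number of jobs are $O(N)$.

If a wire $(\alpha',\beta')$ is nested inside a wire $(\alpha,\beta)$ of the same length, then
\begin{equation}\label{eq:nest}
\theta(\alpha)\le\hat\theta(\alpha')\le\theta(\alpha')
\qquad\text{and}\qquad
\theta(\beta')\le\hat\theta(\beta')\le\theta(\beta).
\end{equation}
Indeed, either $\beta'$ lies in an earlier cell than $\beta$, or they are the first and second $p$-port of one cell, in which case $\hat\theta(\beta')=\theta(\beta)$.
The inequalities for $\alpha$ and $\alpha'$ are symmetric.

\begin{proof}[Proof of Lemma~\ref{lem:cells}]
Suppose that the wires can be directed admissibly.
In each cell, choose a filling from Proposition~\ref{prop:served} that serves the ports receiving a wire.
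For each wire, let the inner job replace the guest of the receiving port, and let the outer job replace the guest of the other port.
The inner job respects the threshold of its port, and the outer job respects the limit of its port.
Each also respects the bound set by the opposite port, because the opening cell precedes the closing cell.
The schedule is therefore feasible.

Conversely, take a feasible schedule.
The gaps have capacity $0$, so every wire job runs inside a single cell.
For each length, the total number of wire jobs equals the total number of ports.
The inequalities of Proposition~\ref{prop:count}, one for each cell, thus sum to an equality, and so each of them is an equality.
Hence every cell contains a filling whose guests are wire jobs.
We do not claim that the guest of a port belongs to the wire of that port.

We show that every wire $(\alpha,\beta)$ has a served port.
Let $\ell$ be its length, and let $s$ be the number of wires of length $\ell$ nested inside it.
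Exactly $2s$ ports of length $\ell$ lie strictly between $\alpha$ and $\beta$.
Suppose that neither $\alpha$ nor $\beta$ is served.
Then the guests of $\alpha$ and of all earlier ports of length $\ell$ start before $\theta(\alpha)$.
Likewise, the guests of $\beta$ and of all later ports of length $\ell$ start after $\theta(\beta)$.
So at most $2s$ wire jobs of length $\ell$ start in $[\theta(\alpha),\theta(\beta)]$.
But the inner job of $(\alpha,\beta)$ starts there, and by~\eqref{eq:nest} so do both jobs of each nested wire.
These are $2s+1$ jobs, a contradiction.

Direct each wire to a served port.
By Proposition~\ref{prop:served}, the receiving ports of each gate form a subset of an admissible set, and hence an admissible set.
\end{proof}

\section{NP-completeness of $\WIRE(\Lambda)$}\label{sec:wire}
This section proves Lemma~\ref{lem:wire}.

\subsection{Informal description}
We use one gate for each variable and each clause, and a path of wires for each occurrence of a variable in a clause.
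A path that is directed to its variable asserts that the literal is true.
The gate $\gV$ prevents contradictory assertions.
The gate $\gC$ cannot receive all three of its paths, so at least one literal of the clause is asserted.
The gates $\gT_\ell$ and $\gU$ only pass a direction along a path.

It remains to route the paths.
When the sequence of gates is written from left to right, the unmatched ports of each length form a stack, and two gates suffice to move a port from the top of one stack to the top of another.
With two stacks we can lay out a planar graph with a linear number of gates, so we pay the quadratic cost of making the formula planar.
With three stacks we can sort, so any graph can be laid out at a logarithmic cost per edge.
The same logarithmic cost appears in the three-page subdivisions of \citet{DW05}.

\subsection{General reduction to $\WIRE(\Lambda)$}
The \emph{incidence graph} of a formula joins each variable to the clauses in which it occurs.
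When $|\Lambda|=2$ we use two published results.
\begin{itemize}
\item A 3-CNF formula with $k$ clauses can be transformed in polynomial time into an equisatisfiable formula that has $O(k^2)$ clauses of at most three literals and a planar incidence graph \citep{Lichtenstein82}.
\item Every planar graph of maximum degree at most three has a \emph{two-page book embedding}, which can be found in polynomial time (\citealp{Heath85}; see \citealp{BGR16} for degree four).
This is a linear order of the vertices together with a partition of the edges into two \emph{pages}, such that no page contains edges $ab$ and $a'b'$ with $a<a'<b<b'$.
\end{itemize}

\paragraph{The formula}
If $|\Lambda|=2$, first make the formula planar.
In either case, remove repeated literals and tautological clauses.
Then repeatedly propagate unit clauses and delete clauses that contain a variable occurring only once.
These steps preserve satisfiability and planarity.
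If they decide the formula, continue with a fixed formula that has the same answer, namely three or all four of the 2-clauses on two variables.

Next apply the standard splitting of variables \citep{Tovey84}.
Replace the $d\ge2$ occurrences of a variable $x$ by new variables $x_1,\ldots,x_d$, and add the clauses $\neg x_i\vee x_{i+1}$, with indices modulo $d$.
In the planar case, number the occurrences in their cyclic order around $x$, so that planarity is preserved.

Call the resulting formula $\varphi$, and let $G$ be its incidence graph.
Every clause of $\varphi$ has two or three literals, on distinct variables.
Every variable occurs twice with one sign and once with the other, and we call the edge of the latter occurrence its \emph{odd edge}.
If $|\Lambda|=2$, then $G$ is planar and has size $O(k^2)$.
If $|\Lambda|=3$, then $G$ has size $O(k)$.

\begin{definition}[Representation]
An instance of $\WIRE(\Lambda)$ \emph{represents} $\varphi$ if its gates and wires form a subdivision of $G$ in which
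\begin{itemize}
\item each variable is a gate $\gV$ whose $q$-port lies on the path of the odd edge;
\item each clause is a gate $\gC$ or $\gU$, according to whether it has three or two literals;
\item each subdivision vertex is a gate $\gT_\ell$ or $\gU$.
\end{itemize}
\end{definition}

\paragraph{Operations}
We construct a representation by appending gates one at a time.
The opening ports that are not yet matched are called \emph{ends}, and the ends of length $\ell$ form the \emph{$\ell$-stack}, with the most recent one on top.
A partly built path for an edge of $G$ is called a \emph{piece}.
There are four operations.
\begin{enumerate}
\item \emph{Create.} An opening $\gU$ starts a new piece, whose two ends are pushed onto the $p$-stack.
\item \emph{Join.} A closing $\gU$ merges two different pieces whose ends are the top two of the $p$-stack.
\item \emph{Move.} An opening $\gT_\ell$ followed by a closing $\gU$ removes the top end of the $p$-stack and continues its piece to a new end on top of the $\ell$-stack.
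An opening $\gU$ followed by a closing $\gT_\ell$ does the same from the $\ell$-stack to the $p$-stack.
The other ends are unaffected.
\item \emph{Attach.} The gate of a vertex of $G$ is appended as a closing gate.
It takes the top two ends of the $p$-stack and, if it is $\gV$ or $\gC$, the top end of the $q$-stack.
\end{enumerate}

The \emph{row} is the list obtained by reading the $p$-stack from bottom to top and then the $q$-stack from top to bottom.
The \emph{head} is the position in the row between the two stacks.
A move between these stacks shifts the head by one position and leaves the row unchanged.
So, within a bounded distance of the head, $O(1)$ gates suffice to insert the two ends of a new piece at any position, to join two adjacent ends, or to attach consecutive ends to a vertex.
When three ends are attached, the rightmost one goes to the $q$-port.

\subsection{Reduction proof}
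\begin{proposition}\label{prop:equiv}
An instance that represents $\varphi$ has a solution if and only if $\varphi$ is satisfiable.
\end{proposition}
\begin{proof}
Given a satisfying assignment, direct all wires on the path of an edge towards the variable if the literal is true, and towards the clause otherwise.
Each subdivision gate receives one wire.
Each variable receives either its odd edge or its two other edges.
No clause receives all its edges.
So this is a solution.

Conversely, take a solution.
Make a literal true whenever the variable gate receives the adjacent wire of that occurrence.
By the admissible sets of $\gV$ this is consistent, and we extend it arbitrarily to an assignment.
Every clause gate has a port that does not receive its wire.
If the path from that port has $s$ subdivision gates, then it has $s+1$ wires, and the subdivision gates receive at most $s$ of them.
The variable gate receives the remaining one, so the clause contains a true literal.
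\end{proof}

\begin{proposition}\label{prop:attach}
Let $v$ be a vertex of $G$.
Suppose that the row contains $\deg(v)$ consecutive ends, one for each edge at $v$ and in any order, within a bounded distance of the head.
Then $O(1)$ gates suffice to attach them to $v$ as a representation requires, leaving the rest of the row unchanged.
\end{proposition}
\begin{proof}
The order matters only if $v$ is a variable.
Let the ends be $x,y,z$ from left to right.
If $z$ belongs to the odd edge, attach them directly.
If $x$ does, insert a new piece with ends $f,g$ to obtain $x,y,z,f,g$.
Attach $y,z,f$, and then join $x$ and $g$, which have become adjacent.
This continues the piece of $x$ to the $q$-port.
If $y$ belongs to the odd edge, insert a new piece to obtain $g,f,x,y,z$, attach $f,x,y$, and join $g$ and $z$.
\end{proof}

\begin{proposition}\label{prop:two}
If $G$ is planar, a representation with $O(|V(G)|)$ gates and only the lengths $p$ and $q$ can be constructed in polynomial time.
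\end{proposition}
\begin{proof}
Take a two-page book embedding of $G$, and associate one page with the $p$-stack and the other with the $q$-stack.
We process the vertices in the order of the embedding, with the following invariant.
Each stack holds one end for each edge of its page that has exactly one processed endpoint, and no other ends.
From top to bottom, the unprocessed endpoints of these edges are in nondecreasing order.

Let $v$ be the next vertex, and suppose that it has $s\le3$ later neighbours.
The ends of the edges from earlier neighbours are at the tops of the two stacks, so they are consecutive in the row and surround or adjoin the head.
Directly to their right, or at the head if there are none, insert $s$ nested pieces
\[
f_s,\ldots,f_1,g_1,\ldots,g_s,
\]
where $f_i$ and $g_i$ are the ends of the $i$th piece.
These pieces represent the $s$ edges to later neighbours, in an order that we are free to choose.
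By Proposition~\ref{prop:attach}, we can attach the ends from earlier neighbours and $f_s,\ldots,f_1$ to $v$.

Only $g_1,\ldots,g_s$ remain in their place.
Choose their order and the new position of the head so that each lies on the stack of its page, with earlier unprocessed endpoints nearer the top.
If $vb'$ is a new edge and $ab$ is an older edge remaining on the same stack, then $a<v<b$, and so $b'\le b$ because the two edges do not cross.
The invariant is thus restored with $O(1)$ gates.
After the last vertex both stacks are empty.
\end{proof}

\begin{proposition}\label{prop:three}
If $|\Lambda|=3$, a representation with $O(|V(G)|\log|V(G)|)$ gates can be constructed in polynomial time.
\end{proposition}
\begin{proof}
Number the vertices of $G$.
Create one piece for each edge, and label its two ends with the numbers of the two endpoints.
All $2|E(G)|\le3|V(G)|$ ends are now on the $p$-stack.

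Sort them by radix sort, starting with the least significant bit.
In each round, move every end to the $q$-stack or the $c$-stack according to the current bit of its label.
Then move back all ends of the $q$-stack, followed by all ends of the $c$-stack.
Each of the two groups is reversed twice, so its internal order is preserved.
After $O(\log|V(G)|)$ rounds of $O(|V(G)|)$ gates each, the ends with equal labels are consecutive on the $p$-stack.
Attach these groups from the top down, using Proposition~\ref{prop:attach}.
\end{proof}

Lemma~\ref{lem:wire} follows from Propositions~\ref{prop:equiv}, \ref{prop:two} and~\ref{prop:three} and the bounds on the size of $G$.

\section{A subexponential algorithm for two job lengths}\label{sec:alg}
This section proves Lemma~\ref{lem:alg}.
We may assume that $n\ge2$ and that all lengths lie in $\{p,q\}$, where $p>q$ are now arbitrary.

\subsection{Informal description}
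The dynamic programs of \citet{Baptiste99,Baptiste00} for jobs of equal length split a schedule at the job with the latest deadline.
The other jobs can be assumed to run before or after it according to their release times.
Repeating this split organizes the jobs of one length into a binary tree, whose subtrees belong to a family of polynomially many sets.

With two lengths we obtain two such trees.
Draw the jobs on a line in order of start time, with one tree above the line and the other below it.
The result is a planar graph, and feasibility can be verified by local checks at its vertices.
The checks can be ordered so that only $O(\sqrt n)$ labels have to be remembered at any moment.
The graph depends on the unknown schedule, so we search over all possibilities for the remembered labels.
Searching over the separators of an unknown solution is a known technique for geometric and planar problems \citep{HCL93,MP15}.

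\subsection{The algorithm}
Number the jobs so that $d_1\le\cdots\le d_n$, and let $J_p$ and $J_q$ be the sets of jobs of each length.
Put
\[
\mathcal T=\{r_i+ap+bq : 1\le i\le n,\ 0\le a,b<n\}.
\]
A feasible instance has a schedule with all start times in $\mathcal T$: keep the order of the jobs on each machine and start every job as early as possible.

Let $\mathcal X$ be the family of all sets
\[
X_\ell(k,a,b)=\{i\in J_\ell : i\le k,\ a<r_i\le b\},
\]
where $\ell\in\{p,q\}$, $0\le k\le n$ and $a,b\in\mathcal T\cup\{-\infty,\infty\}$.
It has $O(n^7)$ members, including $J_p$ and $J_q$.
For a nonempty $X\in\mathcal X$ with largest element $j$, and for $t\in\mathcal T$, define
\[
X^{\le t}=\{i\in X\setminus\{j\}: r_i\le t\},\qquad
X^{>t}=\{i\in X\setminus\{j\}: r_i>t\}.
\]
If $X=X_\ell(k,a,b)$, these sets are $X_\ell(j-1,a,\min\{b,t\})$ and $X_\ell(j-1,\max\{a,t\},b)$, so both belong to $\mathcal X$.

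A \emph{state} is a vector $u=(u_1,\ldots,u_m)$ with entries in $\{-\infty\}\cup(\mathcal T+p)\cup(\mathcal T+q)$.
It records when each machine becomes free.
The initial state $u^0$ has all entries $-\infty$.
We work with integer vectors that have one coordinate for each nonempty set in $\mathcal X$ and one for each state.
The unit vectors are denoted by $e_X$ and $e_u$, and $e_\emptyset=0$.

\begin{definition}[Steps]
A \emph{step} consists of a nonempty set $X\in\mathcal X$, a time $t\in\mathcal T$, a state $u$ and a machine $h$, such that $j=\max X$ satisfies
\[
r_j\le t\le d_j-p_j\qquad\text{and}\qquad u_h\le t.
\]
The step \emph{places} job $j$ on machine $h$ at time $t$.
It leads from $u$ to the state $u'$ obtained by replacing $u_h$ with $t+p_j$.
Its \emph{vector} is
\[
e_{X^{\le t}}+e_{X^{>t}}-e_X+e_{u'}-e_u.
\]
\end{definition}

Let $z_0=e_{J_p}+e_{J_q}+e_{u^0}$.
Form the directed graph whose nodes are the integer vectors $z$ with $\|z\|_1\le82\sqrt n$, and whose arcs correspond to adding the vector of a step.
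Negative entries are allowed.
The algorithm accepts if and only if, for some state $u$, the node $e_u$ is reachable from $z_0$.

The number $D$ of coordinates and the number of steps are both $n^{O(m)}$.
A node is a sum of at most $82\sqrt n$ signed unit vectors, so there are at most $(2D+1)^{82\sqrt n}$ nodes.
Breadth-first search therefore takes time $n^{O(m\sqrt n)}$.

\subsection{Correctness proof}
\begin{proposition}\label{prop:sound}
If the algorithm accepts, the instance is feasible.
\end{proposition}
\begin{proof}
Take a sequence of steps whose vectors sum to $e_u-z_0$.
For a job $i$, consider the sum of the coordinates of all sets that contain $i$.
This sum is $1$ in $z_0$ and $0$ in $e_u$.
A step lowers it by $1$ if it places $i$, and leaves it unchanged otherwise.
Hence exactly one step places $i$, and it does so within the availability interval of $i$.

Now regard each step as an arc between states.
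Every arc increases one entry of the state and keeps the others, so these arcs contain no directed cycle.
The state coordinates of $e_u-z_0$ show that the arcs form a flow of value $1$ from $u^0$ to $u$.
An acyclic integer flow of value $1$ is a single path.
Along this path, the condition $u_h\le t$ ensures that each job starts no earlier than the completion of the previous job on its machine.
\end{proof}

For the converse we use the separator theorem of \citet{LT79}.
It states that the vertices of a planar graph with $n$ vertices can be partitioned into sets $A$, $B$ and $S$, with no edge between $A$ and $B$, such that $|A|,|B|\le2n/3$ and $|S|\le\sqrt{8n}$.

\begin{proposition}\label{prop:complete}
If the instance is feasible, the algorithm accepts.
\end{proposition}
\begin{proof}
Take a feasible schedule with start times in $\mathcal T$.
List its \emph{slots}, each consisting of a start time, a machine and a length, by nondecreasing start time.
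Among the feasible assignments of jobs to these slots, choose the one whose list of job numbers is lexicographically smallest.
For jobs $i<j$ of equal length, we claim that
\begin{equation}\label{eq:split}
i\text{ precedes }j\text{ in the list}\iff r_i\le t(j).
\end{equation}
If $i$ precedes $j$, then $r_i\le t(i)\le t(j)$.
If $j$ precedes $i$ and $r_i\le t(j)$, then the two jobs can exchange slots, because $t(j)\le t(i)$ and $d_i\le d_j$.
This gives a lexicographically smaller list, which proves the claim.

For each length, build a binary tree on the sublist of jobs of that length.
The root is the job with the largest number, and its left and right subtrees are built recursively from the jobs before and after it.
Let $X_j$ be the set of jobs in the subtree rooted at $j$.
By~\eqref{eq:split}, the left and right subtrees of $j$ have job sets $X_j^{\le t(j)}$ and $X_j^{>t(j)}$.
By induction from the roots, every $X_j$ belongs to $\mathcal X$.
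So each job $j$ defines a step, consisting of $X_j$, the time $t(j)$, the state produced by the jobs listed before $j$, and the machine of $j$.

Let $\Gamma$ be the multigraph on the jobs formed by the two trees and the path that follows the list.
Its maximum degree is at most $5$.
To see that it is planar, draw the path on a line, one tree above it and the other below it.
The jobs of a tree that lie strictly between a node and its left child $v$ form the right subtree of $v$, and the only tree edge leaving that subtree ends in $v$.
The situation for a right child is symmetric.
So no two edges of a tree cross.

Order the vertices of $\Gamma$ by applying the separator theorem: first $A$ and then $B$, each ordered recursively, and finally $S$.
The edges leaving a prefix of this order are at most $5|S|$ edges incident with $S$, together with the edges leaving a prefix within only one of $A$ and $B$.
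Their number is therefore at most
\[
5\sqrt{8n}\,\sum_{i\ge0}(2/3)^{i/2}<78\sqrt n.
\]

Starting from $z_0$, add the vectors of the $n$ steps in this order.
Each edge of $\Gamma$ corresponds to a unit vector that is added by the step at one endpoint and subtracted by the step at the other.
For a tree edge this is the vector of the child's set, and for a path edge it is the vector of the state between the two jobs.
The only other terms are $-e_{J_p}$, $-e_{J_q}$ and $-e_{u^0}$, which cancel $z_0$, and $+e_u$ for the final state $u$.
Thus every partial sum has norm at most $78\sqrt n+4\le82\sqrt n$, and the last one is $e_u$.
This is a path in the graph searched by the algorithm.
\end{proof}

Propositions~\ref{prop:sound} and~\ref{prop:complete} prove Lemma~\ref{lem:alg}, which completes the proof of Theorem~\ref{thm:main}.

\section{Discussion}
The polynomial algorithm for $\{1,p\}$ on one machine is an isolated case: adding one machine, or any one job length, makes the problem NP-complete.
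In particular, when the number of machines is part of the input, every fixed set of at least two lengths is NP-complete.
Our reduction shows where the second machine is needed.
The wires and the cells for $\gT_1$ and $\gV$ all work with lengths $\{1,p\}$ on one machine.
Only the clause cell, and the cell for $\gU$ derived from it, use capacity~$2$.

The difference between two and three lengths has a common explanation on both sides of the theorem.
Each length contributes one family of non-crossing connections between distant parts of the schedule.
Two such families form a planar graph, which has small separators, while three can realize any sparse graph at a logarithmic cost.

A logarithmic factor remains in the exponent in both parts of Theorem~\ref{thm:main}.
We do not know whether two fixed lengths can be handled in time $2^{O(\sqrt n)}$, or whether ETH excludes time $2^{o(n)}$ for three fixed lengths.

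\end{document}
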